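\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\p}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\S}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A short proof of Sapir's lower bound for non-simple geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sapir bounded from below the number of closed geodesics that have length at
most $L$ and at most $K$ self-intersections, first on a pair of pants and
then on any compact hyperbolic surface. We give a short proof of both bounds.
On a pair of pants, everything is read off from the chords into which the
three seams cut a geodesic. On a general surface, the only counting theorem
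we need is the polynomial lower bound for simple closed geodesics.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
Throughout, $\p$ is a hyperbolic pair of pants, and $\S$ is a compact,
connected, orientable hyperbolic surface of genus $g$ with $n$ boundary
components. All boundaries are geodesic. On either surface, write $\G^c$ for
the set of primitive, unoriented closed geodesics, and put
\[
 \G^c(L,K)=\{\gamma\in\G^c \mid l(\gamma)\le L,\ i(\gamma,\gamma)\le K\}.
\]
Here $l(\gamma)$ is the length of $\gamma$, and $i(\gamma,\gamma)$ is the
least number of double points of a generic curve freely homotopic to $\gamma$.

\begin{ques}
How large must $\G^c(L,K)$ be when $L$ and $K$ are both allowed to grow?
\end{ques}

We give new proofs of the two answers found by Sapir \cite{Sap}.

The boundary components of $\p$ are its \textbf{cuffs}. The three shortest
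arcs joining different cuffs are its \textbf{seams}, and they cut $\p$ into
two congruent right-angled hexagons. Let $l_{max}=l_{max}(\p)$ be the length
of the longest side of these hexagons.

\begin{theorem}[Sapir]\label{thm:pants}
On $\p$, for all $L\ge 8l_{max}$ and $K\ge 12$,
\[
 \#\G^c(L,K)\ge 2+\frac12\min\Big\{2^{L/(8l_{max})},\,2^{\sqrt{K/12}}\Big\}.
\]
\end{theorem}

This is the form in \cite[Section 3]{Sap}. It implies the form in the
introduction of that paper, where $l_{max}$ is defined using whole cuffs
instead of half cuffs.

\begin{theorem}[Sapir]\label{thm:surface}
There are constants $s_X,c_X>0$, depending only on the metric $X$ of $\S$,
such that for all $K>12$ and $L>6s_X\sqrt K$,
\[
 \#\G^c(L,K)\ge c_X\left(\frac{L}{6\sqrt K}\right)^{6g-6+2n}2^{\sqrt{K/12}}.
\]
\end{theorem}

The bound is polynomial in $L$ for fixed $K$, and exponential in $L$ for
$K=\varepsilon L^2$ with $\varepsilon$ small. Our proof gives $2^{\sqrt K}$ in
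place of $2^{\sqrt{K/12}}$, and it covers metrics of variable negative
curvature (Theorem \ref{thm:precise}).

\subsection{Previous results}
The two extreme cases of the question are well understood. With no condition
on self-intersections, the count on a closed surface grows like $e^L/L$, by
Huber \cite{Hub}. For simple geodesics, Birman and Series \cite{BS} gave a
polynomial upper bound, Rivin \cite{Riv} found the order of growth
$L^{6g-6+2n}$, and Mirzakhani \cite{Mir} proved an asymptotic formula.

Between these extremes, Sapir proved the lower bounds above in \cite{Sap} and
upper bounds in \cite{Sap2}. Parlier \cite{Par} has recently given explicit
upper bounds that are polynomial in $L$ and exponential in $\sqrt K$. Lower
bounds with better exponential rates, for curve types in \cite{AS} and for
$K=\varepsilon L^2$ in \cite{Par}, follow from Lalley's theorem on random
geodesics. These are asymptotic statements, whereas Theorem \ref{thm:pants}
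is explicit and uniform over all pairs of pants.

The tools we use are classical. Recording a geodesic by the arcs it crosses is
standard; see \cite{BS}, and \cite{Bar} for pairs of pants. Chas and Phillips
\cite[Section 1.1]{CP} point out that drawing a curve as chords of a polygon
bounds its self-intersection number quadratically. Making a pair of pants from
a curve and an arc is familiar from proofs of Bers' theorem
\cite[Chapter 5]{Bus}. From \cite{Sap} we take the hexagon decomposition and
its dual graph, and the plan of summing over the pairs of pants in $\S$. Lemma
\ref{lem:distinct} and inequality \eqref{eq:seam} also have counterparts
there. What we contribute is a shorter route through these ideas.

\subsection{Idea of proof}
The proof in \cite{Sap} encodes curves as paths along the sides of the
hexagons. It bounds their crossings with a model made of nested cylinders,
selects an injective family using a graph on twelve vertices, and counts this
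family with Burnside's lemma. None of these steps is needed if one looks at
how the geodesic itself crosses the seams.
\begin{itemize}
 \item A cyclic word of length $2m$ in the three seams, with no letter twice
 in a row, is the crossing sequence of a geodesic. That geodesic has at most
 $m$ chords in each hexagon, and two chords meet at most once (Section
 \ref{sec:model}).
 \item There are $4^m+2$ such words, and at most $2m$ of them give the same
 geodesic. This proves Theorem \ref{thm:pants} (Section \ref{sec:count}).
 \item With finitely many exceptions, each simple closed geodesic in $\S$ is a
 cuff of a pair of pants of comparable size. Summing over these proves Theorem
 \ref{thm:surface} (Section \ref{sec:surface}). Thus the order of growth of
 simple geodesics replaces the asymptotic count of pairs of pants that
 \cite{Sap} takes from \cite{Mir}.
\end{itemize}

We use the following textbook facts freely \cite{Bus}. A non-trivial free
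homotopy class contains exactly one closed geodesic, possibly traversed
several times, and it is the shortest curve in the class. Geodesic arcs bound
no bigons. The only simple closed geodesics in $\p$ are the cuffs. An embedded
pair of pants with non-contractible boundary curves can be straightened to one
with geodesic boundary, two of whose cuffs may then coincide.

\section{Words and geodesics on a pair of pants}\label{sec:model}

Number the seams $1,2,3$, and call the two hexagons \textbf{front} and
\textbf{back}. A closed geodesic in $\p$ is transverse to the seams, since
otherwise it would follow a seam out of $\p$. The seams therefore cut it into
geodesic arcs, its \textbf{chords}, which lie alternately in the two hexagons.
Each hexagon is a convex polygon in the hyperbolic plane. So a chord joins two
different seams, and two different chords of one hexagon meet at most once.

\begin{defi}
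A \textbf{word} of length $2m$ is a sequence
$w=w_1\dots w_{2m}\in\{1,2,3\}^{2m}$ with $w_j\ne w_{j+1}$ for all $j$ modulo
$2m$. A closed curve \textbf{spells} $w$ if, for some starting point and
direction, its crossings with the seams are $w_1,\dots,w_{2m}$ in this order,
and the first one leads into the front hexagon.
\end{defi}

\begin{lem}\label{lem:word}
For each word $w$ of length $2m$ there is a geodesic $\gamma_w\in\G^c$ that
spells $w$ when traversed a suitable number of times. It satisfies
\[
 l(\gamma_w)\le 4m\,l_{max}
 \qquad\text{and}\qquad
 i(\gamma_w,\gamma_w)\le m(m-1).
\]
\end{lem}

\begin{proof}
The surface $\p$ deformation retracts onto the graph with one vertex in each
hexagon and one edge through the midpoint of each seam. A closed curve
transverse to the seams is homotopic to the edge loop given by its crossings.
The word $w$ describes an edge loop with no backtracking, which is therefore
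not contractible. The geodesic in its free homotopy class also gives an edge
loop with no backtracking, because each chord joins different seams. In a
graph, freely homotopic loops with no backtracking agree up to their starting
point. So this geodesic spells $w$. Let $\gamma_w$ be the underlying primitive
geodesic.

In either hexagon, the midpoints of two seams are joined by a path made of
half a seam, half a cuff and half a seam. This path has length at most
$2l_{max}$. Our edge loop is homotopic to a concatenation of $2m$ such paths,
so $l(\gamma_w)\le 4m\,l_{max}$.

Finally, $\gamma_w$ has at most $m$ chords in each hexagon. Wherever two
branches of $\gamma_w$ cross, whether on a seam or not, two different chords
of one hexagon meet. Hence $i(\gamma_w,\gamma_w)\le 2\binom m2=m(m-1)$.
\end{proof}

\section{Counting geodesics on a pair of pants}\label{sec:count}

\subsection{Counting words}
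Both theorems come from the following estimate.

\begin{prop}\label{prop:count}
For every integer $m\ge2$, the pair of pants $\p$ contains at least
$1+2^{m-1}$ non-simple geodesics $\gamma\in\G^c$ with
$l(\gamma)\le 4m\,l_{max}$ and $i(\gamma,\gamma)\le m^2$.
\end{prop}

\begin{proof}
Words of length $2m$ are closed walks of length $2m$ in a triangle. The
adjacency matrix of a triangle has eigenvalues $2,-1,-1$, so there are
$4^m+2$ words. Six of them use only two letters. For each of the other
$4^m-4$, the geodesic $\gamma_w$ meets all three seams. It is then not a cuff,
so it is non-simple.

We can recover $w$ from $\gamma_w$ by choosing one of its at most $m$ front
chords, choosing one of two directions, and reading off $2m$ crossings. So
each geodesic comes from at most $2m$ words. Since $2^m-2\ge m$, the number of
non-simple geodesics $\gamma_w$ is at least
\[
 \frac{4^m-4}{2m}=\frac{2^m-2}{m}\cdot\frac{2^m+2}{2}\ge 1+2^{m-1}.
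\]
They satisfy the required bounds by Lemma \ref{lem:word}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pants}}
Put $t=\min\{L/(8l_{max}),\sqrt{K/12}\}$ and $m=\lfloor 2t\rfloor$. By
hypothesis $t\ge1$, so $m\ge2$ and $m\ge t$. Also $4m\,l_{max}\le L$ and
$m^2\le K$. The geodesics of Proposition \ref{prop:count} thus lie in
$\G^c(L,K)$. So do the three cuffs, which have length at most $2l_{max}$.
Therefore
\[
 \#\G^c(L,K)\ge 4+2^{m-1}>2+\tfrac12\,2^{t}. \qed
\]

If geodesics are counted with orientation, as in the proof in \cite{Sap}, the
cuffs are not needed: the non-simple geodesics alone number at least $2+2^m$.

\section{The bound on a general surface}\label{sec:surface}

Put $h=6g-6+2n$. We need one outside counting result.

\begin{theorem}[Rivin \cite{Riv}]\label{thm:simple}
If $h>0$, there is a constant $c_0>0$ such that, for all large $T$, the
surface $\S$ has at least $c_0T^h$ simple closed geodesics of length at most
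$T$.
\end{theorem}

This also follows from the later asymptotic formula of \cite{Mir}. (For $n>0$,
note that the simple closed geodesics of a cusped surface stay in a compact
core, which is bi-Lipschitz to $\S$.)

By a \textbf{pair of pants in $\S$} we mean a three-holed sphere that is a
component of the complement of a family of disjoint simple closed geodesics,
the family containing $\partial\S$. It is an open set, and its metric
completion is a hyperbolic pair of pants. The non-simple geodesics of the
completion avoid the cuffs, so they are geodesics of $\S$. We first check that
none of them will be counted twice.

\begin{lem}\label{lem:distinct}
A non-simple geodesic $\gamma\in\G^c$ lies in at most one pair of pants in
$\S$.
\end{lem}

\begin{proof}
Suppose that $\gamma\subset\p\cap\p'$ and $\p\not\subset\p'$. Being connected,
$\p$ meets a cuff $\beta$ of $\p'$, and $\beta$ is disjoint from $\gamma$. The
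open set $\p$ contains no simple closed geodesic, so a component of
$\beta\cap\p$ is a simple geodesic arc with both ends on cuffs of $\p$. This
arc bounds no bigon with a cuff, so it cuts $\p$ into one or two annuli, each
parallel to a cuff. One of them contains $\gamma$. Then $\gamma$ is homotopic
to a power of a cuff, which is impossible.
\end{proof}

Next we turn simple geodesics into pairs of pants. Fix a geodesic pants
decomposition of $\S$. Let $R_0$ be the value of $l_{max}$ on one of its pairs
of pants, and let $B$ be the length of its longest curve.

\begin{lem}\label{lem:many}
There is a constant $c_1>0$ such that, for all $R\ge R_0$, at least $c_1R^h$
pairs of pants in $\S$ have $l_{max}\le R$.
\end{lem}

\begin{proof}
There is always at least one. So we may assume that $h>0$ and, after
decreasing $c_1$, that $R$ is large.

Let $\alpha$ be a simple closed geodesic that belongs neither to the fixed
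decomposition nor to $\partial\S$. Then $\alpha$ crosses a curve of the
decomposition. Let $\delta$ be an arc of that curve between consecutive
crossings with $\alpha$ (the whole curve, if there is only one crossing).

Cut $\S$ along $\alpha$. The union of $\delta$ and the one or two copies of
$\alpha$ that it touches has a regular neighborhood which is a three-holed
sphere. No boundary curve of this neighborhood bounds a disk. Indeed, with one
copy of $\alpha$ such a disk would give a geodesic bigon, and with two copies
it would make the cut surface an annulus. The neighborhood therefore
straightens to a pair of pants $\p_\alpha$ in $\S$ that has $\alpha$ as a
cuff. Each cuff of $\p_\alpha$ is homotopic to a curve that runs at most twice
over $\alpha$ and at most twice over $\delta$. So the half-lengths
$a_1,a_2,a_3$ of the cuffs are at most $l(\alpha)+B$.

Let $\epsilon$ be the length of the shortest closed geodesic of $\S$, boundary
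included. Let $d$ be the length of the seam joining the first two cuffs. The
formula for right-angled hexagons \cite[Theorem 2.4.1]{Bus} gives
\[
 \cosh d=\frac{\cosh a_3+\cosh a_1\cosh a_2}{\sinh a_1\sinh a_2}
 \le 2\coth^2(\epsilon/2)\cosh a_3 .
\]
Since $e^d/2\le\cosh d$ and $\cosh a_3\le e^{a_3}$, we get
\begin{equation}\label{eq:seam}
 d\le a_3+\log\big(4\coth^2(\epsilon/2)\big).
\end{equation}
The same applies to the other two seams. Hence
$l_{max}(\p_\alpha)\le l(\alpha)+D$, where
$D=B+\log(4\coth^2(\epsilon/2))$ does not depend on $\alpha$.

A pair of pants has three cuffs, so the map $\alpha\mapsto\p_\alpha$ is at
most three-to-one. We excluded only $3g-3+2n$ curves. By Theorem
\ref{thm:simple}, for large $R$ the number of pairs of pants with
$l_{max}\le R$ is at least $\frac13\big(c_0(R-D)^h-(3g-3+2n)\big)$. The lemma
follows.
\end{proof}

We now prove Theorem \ref{thm:surface} in a stronger form.

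\begin{theorem}\label{thm:precise}
Let $X$ be a negatively curved metric on $\S$ with geodesic boundary. There
are constants $s,c>0$, depending only on $X$, such that for all $K\ge4$ and
$L\ge s\sqrt K$,
\[
 \#\G^c(L,K)\ge c\left(\frac{L}{\sqrt K}\right)^{6g-6+2n}2^{\sqrt K}.
\]
If $X$ is hyperbolic, one can take $s=4R_0$.
\end{theorem}

\begin{proof}
Suppose first that $X$ is hyperbolic. Put $m=\lfloor\sqrt K\rfloor\ge2$ and
$R=L/(4\sqrt K)\ge R_0$. By Lemma \ref{lem:many}, at least $c_1R^h$ pairs of
pants have $l_{max}\le R$. Since $4mR\le L$ and $m^2\le K$, Proposition
\ref{prop:count} gives more than $2^{m-1}$ non-simple elements of $\G^c(L,K)$
in each of them. By Lemma \ref{lem:distinct} these are all different. Thus
\[
 \#\G^c(L,K)\ge c_1R^h\,2^{m-1}
 \ge\frac{c_1}{4}\left(\frac{L}{4\sqrt K}\right)^h2^{\sqrt K}.
\]

For general $X$, choose a hyperbolic metric $X_0$ on $\S$ with geodesic
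boundary. By compactness there is a constant $C$ such that the $X$-length of
any curve is at most $C$ times its $X_0$-length. Primitivity and
self-intersection number depend only on the free homotopy class. So
$\#\G^c_X(L,K)\ge\#\G^c_{X_0}(L/C,K)$, and the hyperbolic case applies.
\end{proof}

Theorem \ref{thm:surface} follows on taking $s_X=s/3$ and $c_X=c$. So does its
variant in \cite[Section 4]{Sap}, which allows negative curvature, assumes
only $L>3s_X\sqrt K$, and has last factor $2+\frac12 2^{\sqrt{K/12}}$. For
$K>12$, that factor is less than $2^{\sqrt K}$.

\end{document}
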